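\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Bout}{B_{\mathrm{out}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\xist}{\xi_{\mathrm{std}}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bZ}{\mathsf{Z}}

\begin{document}

\title{Legendrian Double Twist Knots and the Farey Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bounds of F\"oldv\'ari and V\'ertesi on the
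number of maximal Thurston--Bennequin representatives of the double twist knots
$K(4,m)$. The argument yields smaller bounds and applies to $K(k,m)$ for every
$k\geq2$. A single lemma about bypasses splits each representative into two
Legendrian $2$-braids and a fixed piece between them.
\end{abstract}
\maketitle

\section{Introduction}

A first step in classifying the Legendrian knots of a given smooth type is to
count those whose Thurston--Bennequin invariant $\tb$ is maximal. Chekanov's
examples \cite{Chekanov} show that the classical invariants do not suffice for
this. The count is known for the unknot \cite{EF}, for torus knots and the
figure-eight knot \cite{EH}, and, by the work of Etnyre, Ng and V\'ertesi
\cite{ENV}, for twist knots.

The double twist knot $K(k,m)$ is the union of two tangles, lying in the balls
$\Bin$ and $\Bout$ bounded by a sphere $S\subset S^3$. In the standard diagram,
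$\Bin$ contains a horizontal $2$-braid with $m$ right-handed half twists
($|m|$ left-handed ones if $m<0$), and $\Bout$ contains a vertical $2$-braid
with $k$ left-handed half twists. The result is a knot when $km$ is even. This
is the convention of \cite{FV}: the knot $K(2,m)$ is the twist knot $K_m$ of
\cite{ENV}, and $K(4,-1)$ is the left-handed trefoil.

F\"oldv\'ari and V\'ertesi \cite[Theorem 1.1]{FV} proved that $K(4,m)$ has at
most $6$ unoriented maximal $\tb$ representatives if $m\geq2$, and at most
$6\lfloor(|m|+2)^2/4\rfloor$ if $m\leq-2$. The purpose of this paper is to give
a simpler proof, which leads to the following stronger statement.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $|m|\geq2$, with $km$ even. Up to unoriented Legendrian isotopy
in $(S^3,\xist)$, the number of maximal $\tb$ representatives of $K(k,m)$ is at
most
\[
\begin{cases}
\left\lfloor\dfrac{k^2}{4}\right\rfloor, & \text{if } m\geq2,\\[4mm]
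\left\lfloor\dfrac{k^2}{4}\right\rfloor\cdot
\left\lfloor\dfrac{m^2}{4}\right\rfloor, & \text{if } m\leq-2.
\end{cases}
\]
\end{theorem}

The case $k=4$ contains both the theorem of F\"oldv\'ari and V\'ertesi and its
oriented version \cite[Corollary 1.2]{FV}.

\begin{corollary}\label{cor:four}
The knot $K(4,m)$ has at most $4$ unoriented maximal $\tb$ representatives if
$m\geq2$, and at most $4\lfloor m^2/4\rfloor$ if $m\leq-2$. For oriented
representatives the bounds are $8$ and $8\lfloor m^2/4\rfloor$.
\end{corollary}

From \cite{ENV,FV} we take the plan of making $S$ convex and normalizing its
dividing curve by means of compressing disks and bypass rotation. In \cite{FV}
the normalization goes through an auxiliary Legendrian unknot and two case
analyses, both of which build on those of \cite{ENV}. The inner tangle is then
counted with the theorem of Etnyre and V\'ertesi on Legendrian braids \cite{EV}.
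The outer one requires a list of dividing sets on the compressing disks of a
genus two handlebody, a framing computation and a symmetry argument.

We use instead that the dividing curve is a circle through the four points where
the knot meets $S$, and so determines an edge of the Farey graph. This
bookkeeping is modelled on that of Honda for tori \cite{Honda} and of Etnyre and
Honda for punctured tori \cite{EH}. Lemma \ref{lem:step} shows that a
compressing disk always moves this edge across one prescribed Farey triangle.
Iterating the lemma, we find two parallel spheres, one bypass apart, which cut
off a Legendrian $2$-braid \emph{on both sides}. The layer between them is the
same for all representatives. Hence the count used in \cite{FV} for the inner
tangle settles the outer one too, and none of the other steps listed above is
needed.

In Section \ref{sec:prelim} we state the published results on which we rely.
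Theorem \ref{thm:main} and Corollary \ref{cor:four} are proved in Section
\ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

We assume familiarity with convex surfaces as in \cite{Giroux,Honda}. Contact
structures are positive and cooriented, and contactomorphisms preserve
coorientations. On $\R^3$ we use the form $dz-y\,dx$, with fronts drawn in the
$xz$-plane. The letter $\cL$ denotes a Legendrian knot in $(S^3,\xist)$.

\begin{theorem}[Eliashberg, \cite{Eliashberg}; see also \cite{Etnyre}]
\label{thm:eliashberg}
Two tight contact structures on a $3$-ball which agree near the boundary are
isotopic relative to the boundary. Two Legendrian knots related by a
contactomorphism of $(S^3,\xist)$ are Legendrian isotopic.
\end{theorem}

\begin{definition}
A sphere $S\subset S^3$ is \emph{adapted} to $\cL$ if it is transverse to a
contact vector field which is tangent to $\cL$. The points of $S\cap\cL$ are its
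\emph{marked points}.
\end{definition}

The flow of the vector field, suitably cut off, gives an $\R$-invariant
neighborhood $S\times\R$ in which $\cL$ is $(S\cap\cL)\times\R$. The marked
points lie on the dividing set $\Gamma$. By Giroux's criterion and tightness,
$\Gamma$ is a single circle, which separates $S$ into two disks $R_+$ and $R_-$.

\begin{lemma}\label{lem:adapted}
Every sphere transverse to $\cL$ is isotopic, through such spheres, to an
adapted one.
\end{lemma}

\begin{proof}
After a perturbation, the characteristic foliation of the sphere $S$ is
Morse--Smale, so $S$ is convex. There are no closed leaves, by tightness, and we
may assume that the marked points lie on distinct leaves running from a source
to a sink. These leaves cross $\Gamma$, so we can slide $\Gamma$ along the
foliation until it contains the marked points. The Hamiltonian $H$ of a
corresponding contact vector field vanishes at these points. Transversality of
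the field to $S$ depends only on $H|_S$, so we may alter $H$ off $S$ to make it
vanish on $\cL$. The field is then tangent to $\cL$.
\end{proof}

\begin{theorem}[Flexibility, Giroux, \cite{Giroux}]\label{thm:flex}
Two $\R$-invariant contact structures on $S\times\R$ with the same regions
$R_\pm$ are related by an $\R$-equivariant isotopy which preserves every line
$\{p\}\times\R$ with $p\in\Gamma$.
\end{theorem}

To see the last property, rescale the two contact forms to $\beta_i+h\,dt$ with
the same function $h$, and interpolate linearly. Along $\Gamma\times\R$ the
Moser vector field is tangent both to this surface and to the contact planes, so
it is vertical. In particular, Legendrian realization of curves on $S$ keeps $S$
adapted.

An \emph{attaching arc} is an embedded arc $c\subset S\setminus\cL$, transverse
to $\Gamma$, which meets $\Gamma$ exactly in its endpoints $q_1,q_2$ and in one
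middle point $p$. Its \emph{halves} $c_1,c_2$ are oriented from $p$ to $q_1$ and
$q_2$. All bypasses are disjoint from $\cL$, and the words left and right refer
to $S$ \emph{as seen from the ball containing the bypass}. The next two
statements are the usual ones, applied in the complement of $\cL$ to $S$ with
small disks around the marked points removed.

\begin{theorem}[Bypass Attachment, Honda, {\cite[Section 3.4]{Honda}}]
\label{thm:bypass}
Let $S$ be an adapted sphere.
\begin{enumerate}
\item[(a)] Let $D$ be a disk disjoint from $\cL$, with $D\cap S=\partial D$, and
suppose that $\partial D$ meets $\Gamma$ transversely in at least four points.
After Legendrian realization of $\partial D$, the ball containing $D$ contains a
bypass attached along a subarc of $\partial D$.
\item[(b)] Pushing $S$ across a bypass along $c$ sweeps out a layer
$W=S\times[0,1]$ which is invariant away from $c$, and $S\times\{1\}$ is again
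adapted. Its dividing set is obtained as follows. Cut $\Gamma$ at $p,q_1,q_2$.
For $i=1,2$, join the two loose ends on the right of $c_i$ by an arc parallel to
$c_i$. Join the remaining two ends along $c$.
\item[(c)] The layer is determined by the attaching arc. That is, an
orientation-preserving diffeomorphism between two sets of data
$(S,R_+,S\cap\cL,c)$ extends, up to isotopy, to a contactomorphism of the pairs
$(W,W\cap\cL)$, once the boundary spheres of one layer have been moved suitably
within their invariant neighborhoods.
\end{enumerate}
\end{theorem}

For (c), see also \cite[Section 3]{Ozbagci}: the layer is an invariant collar
with one contact $1$-handle and one contact $2$-handle attached near $c$, away
from the marked points.

\begin{proposition}[Bypass Rotation, Honda--Kazez--Mati\'c,
{\cite[Lemma 4.2]{HKM}}]\label{prop:rotation}
Suppose that there is a bypass along $c$. Let $c'$ be an attaching arc disjoint
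from $c$, one of whose halves is a push-off of the oriented arc $c_1$ to its
right. Then the same ball contains a bypass along $c'$.
\end{proposition}

Indeed, $c'$ is a trivial attaching arc for the dividing set described in (b),
and trivial bypasses always exist.

Finally, a \emph{Legendrian $2$-braid} is a pair of disjoint Legendrian lines in
$\R^3$ which agrees with $\{y=0,\ z=\pm1\}$ outside a compact set and is
smoothly isotopic, with compact support, to a braid along the $x$-axis. Its
isotopies are also required to have compact support. There are three basic
fronts. The block $\bX$ is a single crossing without cusps, and is a
right-handed half twist. In the blocks $\bS$ and $\bZ$, one strand makes a
zig-zag shaped like the letter and the other strand crosses its middle branch.
Each of these is a left-handed half twist with one crossing and two cusps.

\begin{theorem}[Etnyre--V\'ertesi, {\cite[Section 3.1]{EV}}]\label{thm:braids}
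Every Legendrian $2$-braid is Legendrian isotopic to a concatenation of the
blocks $\bX$, $\bS$ and $\bZ$.
\end{theorem}

We also need two local Legendrian isotopies, given in
\cite[proof of Lemma 3.4]{ENV}:
\begin{equation}\label{eq:moves}
\bS\bS\bZ\simeq\bZ\bS\bS,\qquad \bS\bZ\bZ\simeq\bZ\bZ\bS.
\end{equation}

\section{The upper bound}\label{sec:bound}

From now on $k$ and $m$ are as in Theorem \ref{thm:main}, and $\cL$ is a
Legendrian representative of $K(k,m)$. By Lemma \ref{lem:adapted} we may assume
that the sphere $S$ between the two twist regions is adapted. We normalize its
dividing curve in Subsection \ref{sub:sphere}, count tangles in a ball in
Subsection \ref{sub:ball}, and combine the two in Subsection \ref{sub:glue}.

\subsection{Moving the sphere}\label{sub:sphere}

We use the standard description of a sphere with four marked points as
$\R^2/G$, where $G$ is generated by the half turns about the points of $\Z^2$;
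see \cite[Section 2.2]{FM}. The marked points are the image of $\Z^2$. A line of
rational or infinite slope which misses $\Z^2$ projects to a simple closed
curve, and every orientation-preserving diffeomorphism of the marked sphere is
isotopic to an affine one with linear part in $SL_2(\Z)$.

The two strands of a rational tangle are separated by a disk. The slope of the
boundary of this disk is the \emph{slope} of the tangle, and it determines the
tangle up to smooth isotopy relative to the boundary \cite{Conway}. A primitive
vector of this slope, defined up to sign, is the \emph{direction} of the tangle.
Seen from within its own ball, a horizontal $2$-braid with $n$ right-handed half
twists has slope $n$. Turning it by a right angle, we see that a vertical one
has slope $-1/n$. Looking from the other ball changes the sign.

We give $S$ the coordinates of the standard diagram, seen from $\Bin$, and carry
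them along whenever $S$ moves. Thus
\begin{equation}\label{eq:directions}
\cL\cap\Bin \text{ has direction } (1,m),\qquad
\cL\cap\Bout \text{ has direction } (k,-1).
\end{equation}
A basis $(u,w)$ of $\Z^2$ is \emph{positive for} a ball if it is positively
oriented when seen from that ball. This means $\det(u,w)=1$ for $\Bin$, and
$\det(u,w)=-1$ for $\Bout$.

The marked points cut $\Gamma$ into four \emph{sides}. Any two circles through
the four marked points differ by an orientation-preserving diffeomorphism of the
marked sphere. Hence, after an isotopy of the coordinates, $\Gamma$ is the image
of the grid spanned by some basis $(u,w)$ of $\Z^2$. The slopes of $u$ and $w$
are joined by an edge of the Farey graph. We call this edge the \emph{type} of
$S$, and say that $(u,w)$ \emph{spans} it.

Each half $c_i$ of an attaching arc is a chord of $R_+$ or $R_-$. Let
$A_i\subset\Gamma$ be the arc from $p$ to $q_i$ which $c_i$ cuts off on its
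left. We call $c$ \emph{elementary} if each of $A_1$ and $A_2$ contains exactly
one marked point. Since $R_\pm$ are disks, an elementary arc is determined up to
isotopy by the side containing its middle point.

\begin{lemma}\label{lem:step}
Let $B$ be $\Bin$ or $\Bout$. Suppose that the type of $S$ is spanned by a basis
$(u,w)$ which is positive for $B$, and that $\cL\cap B$ has direction $au+bw$
with $a,b>0$. Then $B$ contains a bypass along an elementary arc whose middle
point lies on a side parallel to $w$. After attaching it, the type is spanned by
$(u+w,w)$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\begin{scope}
\draw[red,thick] (0,0) rectangle (1,1);
\draw[blue,thick] (0.55,0)--(1,0.54);
\draw[blue,thick,dashed] (0.55,0)--(0,0.66);
\foreach \x in {0,1}{\foreach \y in {0,1}{\fill (\x,\y) circle (0.03);}}
\node[below] at (0.55,0) {$p$};
\node[right] at (1,0.54) {$q_1$};
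\node[left] at (0,0.66) {$q_2$};
\end{scope}
\begin{scope}[shift={(2.7,0)}]
\draw[red,thick] (-1,0) rectangle (1,1);
\draw[red,thick] (0,0)--(0,1);
\draw[blue,thick] (-0.5,0)--(0.5,1);
\foreach \x in {-1,0,1}{\foreach \y in {0,1}{\fill (\x,\y) circle (0.03);}}
\node[right] at (0,0.45) {$p$};
\node[above] at (0.5,1) {$q_1$};
\node[below] at (-0.5,0) {$q_2$};
\node[below] at (0,0) {\scriptsize $(0,0)$};
\end{scope}
\begin{scope}[shift={(5.2,0)}]
\draw[gray,dotted] (-1,0) rectangle (1,1);
\foreach \x in {-1,0,1}{\draw[red,thick] (\x,0)--(\x,1);}
\draw[red,thick] (0,0)--(1,1);
\draw[red,thick] (-1,0)--(0,1);
\foreach \x in {-1,0,1}{\foreach \y in {0,1}{\fill (\x,\y) circle (0.03);}}
\node[below] at (0,0) {\scriptsize $(0,0)$};
\end{scope}
\end{tikzpicture}
\caption{Left: an arc of positive slope with $p$ on a horizontal side; the
dashed half lies in the other square. Middle: an elementary arc. Right: the
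dividing curve after attaching a bypass along the elementary arc.}
\label{fig:step}
\end{figure}

\begin{proof}
Change coordinates so that $u=(1,0)$ and $w=(0,1)$. Then $S$ is the union of the
square $Q=[0,1]^2$ and the square below it, with their boundaries identified by
reflection in the horizontal axis, and $\Gamma=\partial Q$. A straight closed
curve of slope $b/a$ bounds a disk in $B\setminus\cL$ and meets $\Gamma$ in
$2(a+b)\geq4$ points. By Theorem \ref{thm:bypass}(a), $B$ contains a bypass
along a straight segment $c$ of positive slope.

Tightness forces $q_2\notin A_1$. Otherwise the arc $\Gamma\setminus A_1$ on the
right of $c_1$ would close up to a separate component in Theorem
\ref{thm:bypass}(b), and the new dividing set would be disconnected. Likewise
$q_1\notin A_2$.

Suppose that $p$ lies on a horizontal side. After a lattice translation this is
the bottom of $Q$, and one half, say $c_1$, runs up and to the right in $Q$. The
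other half runs down and to the left, so its reflection is a chord of $Q$
running from $p$ up and to the left (Figure \ref{fig:step}, left). This chord
ends at $q_2$, whence $q_2\in A_1$, a contradiction. So $p$ lies on a vertical
side.

A straight chord of a square ends on a side different from the one where it
starts, so each $A_i$ contains a marked point. Push $c_1$ off to its right, and
extend it beyond its initial point across $\Gamma$. The extension enters the
half-disk on the left of $c_2$, so without meeting $c$ it can end on $A_2$ just
past the first marked point. By Proposition \ref{prop:rotation} there is a
bypass along this new arc. Repeating this with the two halves exchanged, we
obtain a bypass along an elementary arc, with middle point on the same vertical
side.

Up to isotopy and lattice translation, this arc is the segment from
$q_2=(-\frac12,0)$ through $p=(0,\frac12)$ to $q_1=(\frac12,1)$. In Theorem
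\ref{thm:bypass}(b), the loose ends on the right of $c_1$ lead to $(0,0)$ and
$(1,1)$, those on the right of $c_2$ lead to $(0,1)$ and $(-1,0)$, and the
remaining two lead to $(0,1)$ and $(0,0)$. The other vertical side is untouched.
So the new sides have slopes $1$ and $\infty$ (Figure \ref{fig:step}, right).
\end{proof}

\begin{proposition}\label{prop:normal}
The sphere $S$ can be moved, through spheres transverse to $\cL$, to an adapted
sphere of type $\{-1,0\}$. In this position $\Bin$ contains a bypass along an
elementary arc with middle point on a side of slope $-1$, and attaching it gives
a sphere of type $\{-1,\infty\}$.
\end{proposition}

\begin{proof}
Let $B$ be either ball. As long as the slope of $\cL\cap B$ is not an endpoint
of the type, some basis $(u,w)$ satisfies the hypotheses of Lemma
\ref{lem:step}, and we can push $S$ across the resulting bypass. The old and the
new type are edges of a common Farey triangle. This process terminates. Indeed,
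if $a=b$, the new type contains the slope of $\cL\cap B$. If $a<b$, the next
step uses the basis $(u+w,w)$ and the coefficients $(a,b-a)$. If $a>b$, it uses
the basis $(-w,u+w)$ and the coefficients $(a-b,a)$. So the pair of positive
integers $(a,b)$ decreases lexicographically.

First push $S$ into $\Bout$ until its type contains $-1/k$. Farey edges do not
cross, and $\{-1,0\}$ is one of them, so all neighbors of a slope in $(-1,0)$
lie in $[-1,0]$. Thus both endpoints of the type now lie in $[-1,0]$. Next push
$S$ into $\Bin$ until its type contains $m\notin[-1,0]$, and consider the last
sphere in this sequence whose type lies in $[-1,0]$. The two endpoints of that
type have a common neighbor outside $[-1,0]$. Therefore neither lies in
$(-1,0)$, and the type is $\{-1,0\}$.

For this sphere apply Lemma \ref{lem:step} to $\Bin$, with $u=(1,0)$ and
$w=(-1,1)$. We have $(1,m)=(m+1)u+mw$, where both coefficients are nonzero and
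of the same sign, and $u+w=(0,1)$.
\end{proof}

\subsection{The tangle in a ball}\label{sub:ball}

For an integer $j$, put
\[
N(j)=1\quad\text{if } j\geq0,\qquad
N(j)=\left\lfloor\frac{(|j|+2)^2}{4}\right\rfloor\quad\text{if } j\leq0.
\]
We now recognize a tangle whose slope relative to $\Gamma$ is an integer as a
Legendrian $2$-braid. The count of words which ends the proof is the one used in
\cite{ENV} and in \cite[Section 3.2]{FV}.

\begin{proposition}\label{prop:ball}
Let $B$ be a ball bounded by an adapted sphere with four marked points. Suppose
that its type is spanned by a basis $(u,w)$ which is positive for $B$. Consider
the Legendrian rational tangles in $B$ which have direction $u+(j-1)w$, agree
with $\cL$ near $\partial B$, and extend to some maximal $\tb$ knot in $S^3$.
They form at most $N(j)$ classes under Legendrian isotopy fixed near
$\partial B$.
\end{proposition}

\begin{proof}
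The contact vector field $v=x\partial_x+y\partial_y+2z\partial_z$ on $\R^3$ is
transverse to the unit sphere, with dividing curve $\{2z=xy\}$. The four
Legendrian rays with fronts $z=\pm x^2$, $x\neq0$, are orbits of $v$, and mark
four points on this curve. Call a side \emph{vertical} if $x$ has the same sign
at its two ends.

Choose an orientation-preserving diffeomorphism from $\partial B$ to the unit
sphere which matches the marked points and the regions $R_\pm$ (defined by
outward vector fields). Since we may permute the four sides cyclically, we can
arrange that the sides parallel to $w$ become vertical. Theorem \ref{thm:flex}
identifies the invariant neighborhood $\partial B\times\R$ with
$\R^3\setminus\{0\}$ so that the strands of $\cL$ become the four rays. By
Theorem \ref{thm:eliashberg}, the identification near $\partial B$ extends over
$B$. So we may regard $B$ as a ball in $\R^3$ whose boundary meets each
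nonconstant orbit of $v$ once, and extend every tangle along the rays.

The backward flow of $v$ isotopes an extended tangle without changing it near
$\partial B$ or outside $B$, and it eventually moves any compact set into the
interior of $B$. Hence it suffices to count the extended tangles up to compactly
supported Legendrian isotopy of $\R^3$. Choose a positive function $g$ with
$g(x)=x^2$ for large $|x|$. The map $(x,z)\mapsto(x,z/g(x))$ of fronts lifts to
a contactomorphism which makes the rays horizontal for large $|x|$. So Theorem
\ref{thm:braids} and \eqref{eq:moves} apply to $2$-braids which end along the
rays.

We claim that such a braid with $j$ right-handed half twists has direction
$u+(j-1)w$. For $j=1$, represent it by the fronts $z=\pm f(x)$, where $f'>0$ and
$f(x)=x|x|$ for large $|x|$. In the coordinates $(x,y,z-xy/2)$ the dividing
curve lies in the horizontal plane, and the strands project to this plane as the
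disjoint graphs $y=\pm f'(x)$. This is the horizontal tangle without crossings,
which has direction $u$. In each plane $x=\mathrm{const}>0$, the segment joining
the two rays lies in $\{2z=xy\}$ and represents a vertical side. So appending a
right-handed half twist to the braid adds one to the horizontal tangle, and the
claim follows.

Thus every tangle under consideration is a Legendrian $2$-braid with $j$ half
twists. By Theorem \ref{thm:braids} it is given by a word in $\bX,\bS,\bZ$. If
this word contains both $\bX$ and another letter, then two such letters are
adjacent. Together they form a smoothly trivial braid with writhe zero and two
cusps. Deleting them preserves the smooth type of any knot extending the tangle
and raises its $\tb$ by one, contrary to maximality. So the word is $\bX^j$ if
$j\geq0$, and has $|j|$ letters, all $\bS$ or $\bZ$, if $j<0$. In the latter
case \eqref{eq:moves} lets us exchange any two letters at distance two. The
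isotopy class therefore depends only on the numbers of letters $\bS$ in odd and
in even positions, which leaves
\[
\left(\left\lceil\frac{|j|}{2}\right\rceil+1\right)
\left(\left\lfloor\frac{|j|}{2}\right\rfloor+1\right)=N(j)
\]
possibilities.
\end{proof}

\subsection{Assembling the pieces}\label{sub:glue}

It remains to observe that the layer produced by Proposition \ref{prop:normal}
does not depend on the knot.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a maximal $\tb$ representative $\cL$ of $K(k,m)$. Proposition
\ref{prop:normal} gives a decomposition
\[
S^3=\Bout\cup W\cup\Bin,
\]
where $\partial\Bout$ has type $\{-1,0\}$, $\partial\Bin$ has type
$\{-1,\infty\}$, and $W$ is the layer of a bypass attached to $\partial\Bout$
along an elementary arc with middle point on a side of slope $-1$. Let $\cL'$ be
any other maximal $\tb$ representative, with the corresponding decomposition
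$\Bout'\cup W'\cup\Bin'$.

Choose an orientation-preserving diffeomorphism $\partial\Bout'\to\partial\Bout$
which matches the regions $R_\pm$ and the marked points. Permuting the sides
cyclically, we make it match the sides containing the middle points, and hence,
after an isotopy, the elementary arcs. It then preserves each of the slopes $-1$
and $0$, so its linear part is $\pm I$ and it preserves all slopes. By Theorem
\ref{thm:bypass}(c), after adjusting $\partial W'$ it extends to a
contactomorphism from a neighborhood of $W'$ to a neighborhood of $W$, taking
the strands of $\cL'$ to those of $\cL$. By Theorem \ref{thm:eliashberg} this
extends over the two balls, and the image of $\cL'$ is Legendrian isotopic to
$\cL'$.

We may therefore assume that $\cL'$ agrees with $\cL$ near $W$, and meets $\Bin$
and $\Bout$ in rational tangles with the directions \eqref{eq:directions}. The
Legendrian isotopy classes of these two tangles determine that of $\cL'$. We
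count them by Proposition \ref{prop:ball}, using the following bases.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & u & w & \det(u,w) & \text{direction} & j\\ \hline
\Bin  & (1,-1) & (0,1)  & 1  & (1,m)=u+(m+1)w  & m+2\\
\Bout & (1,-1) & (-1,0) & -1 & (k,-1)=u+(1-k)w & 2-k
\end{array}
\]
Hence there are at most $N(2-k)\,N(m+2)$ unoriented Legendrian isotopy classes.
Finally, $N(2-k)=\lfloor k^2/4\rfloor$, while $N(m+2)$ equals $1$ for $m\geq2$
and $\lfloor m^2/4\rfloor$ for $m\leq-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Take $k=4$ in Theorem \ref{thm:main}. Each unoriented class gives at most two
oriented ones.
\end{proof}

\end{document}
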